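\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[totalwidth=15cm,totalheight=22cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vH}{\vec H_0}

\begin{document}

\title{The Shi--Tam inequality under a Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the total mean curvature of the boundary of a compact manifold with nonnegative Ricci curvature is at most that of any isometric copy of the boundary in Euclidean space. For mean-convex boundaries the answer is negative in every dimension at least three. In dimension three the inequality fails by a factor arbitrarily close to $\pi/2$, even if the Ricci curvature is positive and the Euclidean copy is an embedded mean-convex surface of $\R^3$. For convex boundaries we prove that the inequality holds up to a factor $2$, in all dimensions and codimensions, with no spin assumption.
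\end{abstract}

\maketitle

\section{Introduction}

This paper compares two total mean curvatures of one closed Riemannian manifold. The first is computed in a compact manifold that it bounds, and the second in a Euclidean space in which it is isometrically immersed.

\subsection{Total mean curvature of fill-ins}

All manifolds and maps are smooth unless otherwise stated. A \emph{fill-in} of a closed Riemannian $n$-manifold $(\Sigma,\gamma)$ is a compact connected Riemannian manifold $(\Omega,g)$ whose boundary is isometric to $\Sigma$. We write $\nu$ for the outer unit normal, $\II(v,w)=\langle\nabla_v\nu,w\rangle$ for the second fundamental form and $H$ for its trace, so that $H=n$ for the unit ball. The boundary is \emph{mean-convex} if $H\ge0$ and \emph{convex} if $\II\ge0$. For an isometric immersion $X:\Sigma\to\R^m$, we write $\vH=\Delta X$ for the mean curvature vector.

Shi and Tam \cite{ST} proved that
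\begin{equation}\label{ST}
\int_\Sigma H\le\int_\Sigma|\vH|
\end{equation}
when $\Omega$ is spin with nonnegative scalar curvature, $H>0$, and $X$ embeds $\Sigma$ as a strictly convex hypersurface. In dimension three this is the positivity of the Brown--York mass. Under the stronger assumption $\Ric\ge0$, Miao and Wang \cite{MW} obtained an estimate which needs nothing from $X$: if $H>0$, then
\begin{equation}\label{MW}
\int_\Sigma H\le\int_\Sigma\frac{|\vH|^2}{H}
\end{equation}
for every isometric immersion, in any codimension. Inequality \eqref{ST} implies \eqref{MW} by the Cauchy--Schwarz inequality. Unlike \eqref{MW}, it gives a bound which does not depend on the fill-in. It is therefore natural to ask whether \eqref{ST} holds for every $X$ as soon as $\Ric\ge0$ and $H\ge0$. Our first result says that it does not.

\begin{thm}\label{counter}
Let $\lambda<\pi/2$. There exist a closed connected embedded mean-convex surface $\Sigma\subset\R^3$ and a fill-in of $\Sigma$ with $\Ric>0$ and $H>0$ such that
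\begin{equation}\label{ratio}
\int_\Sigma H>\lambda\int_\Sigma|\vH|.
\end{equation}
For each $n\ge3$, there is a closed $n$-dimensional submanifold of $\R^{n+2}$ which has a fill-in satisfying $\Ric\ge0$, $H>0$ and \eqref{ratio}.
\end{thm}

When the boundary of the fill-in is convex, at most a factor $2$ is lost.

\begin{thm}\label{convex}
Let $(\Omega,g)$ be a compact manifold with $\Ric\ge0$ and convex boundary $\Sigma$. Then every isometric immersion $X:\Sigma\to\R^m$ satisfies
\[
\int_\Sigma H\le2\int_\Sigma|\vH|.
\]
\end{thm}

\begin{cor}\label{scal}
Let $\Omega$ be a compact $3$-manifold with nonnegative scalar curvature. Assume that its boundary $\Sigma$ is a sphere with positive Gauss curvature and $H>0$. Then $\int_\Sigma H\le2\int_\Sigma|\vH|$ for every isometric immersion of $\Sigma$ in a Euclidean space of any dimension.
\end{cor}

\subsection{Thin fill-ins and sweeping}

Each theorem follows from a statement in which the Euclidean geometry plays no role. The first one concerns surfaces with a mirror symmetry. We denote the Gauss curvature by $K$ and set $K_-=\max(-K,0)$.

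\begin{defi}
A closed connected surface $(\Sigma,\gamma)$ is the \emph{double} of $S$ along $\Gamma$ if it has an isometric involution $\iota$ with the following properties. The fixed set $\Gamma$ of $\iota$ is a nonempty union of circles. It cuts $\Sigma$ into two connected surfaces $S$ and $\iota(S)$. Each component of $\Gamma$ has a neighbourhood on which
\[
\gamma=ds^2+J(s)^2d\tau^2,\qquad \tau\in\R/2\pi\mathbb Z,\qquad \iota(s,\tau)=(-s,\tau),\qquad S=\{s\ge0\}.
\]
\end{defi}

The function $J$ is even, and may depend on the component.

\begin{thm}[Thin fill-ins]\label{thin}
Let $\Sigma$ be the double of $S$ along $\Gamma$. Assume that the first Dirichlet eigenvalue of $-\Delta-2K_-$ on $S$ is positive. Then, for each $\eta>0$, $\Sigma$ has a fill-in with
\[
\Ric>0,\qquad H>0,\qquad\int_\Sigma H>\pi|\Gamma|-\eta .
\]
\end{thm}

These fill-ins are obtained by folding $\Sigma$ along $\Gamma$, so that the normal turns by $\pi$ across the fold. In $\R^3$, on the other hand, the two halves of $\Sigma$ can meet along the waists of catenoids, where there is no mean curvature at all. Flattening the two ends of each catenoid costs only about $2$ per unit length of $\Gamma$. This is the origin of the factor $\pi/2$.

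The second statement replaces a map by another one whose Laplacian is dominated by a given density. The mass of $\Delta X$ is swept onto that density, which acts as a capacity constraint. The map changes only where the constraint is saturated.

\begin{thm}[Sweeping]\label{sweep}
Let $\Sigma$ be a closed connected Riemannian manifold, let $H\ge0$ be a smooth function which is not identically zero, and let $X:\Sigma\to\R^m$ be a smooth map. There exist smooth maps $y_j,Y_j:\Sigma\to\R^m$ such that
\begin{equation}\label{swept}
\Delta y_j=-HY_j,\qquad |Y_j|\le1,\qquad\int_\Sigma H|Y_j|\le\int_\Sigma|\Delta X|,
\end{equation}
and such that $y_j$ converges in $C^1$ to a map $y$ satisfying
\begin{equation}\label{bad}
\int_{\{y\ne X\}}H\le\int_\Sigma|\Delta X|.
\end{equation}
\end{thm}

\subsection{Earlier work, remaining questions, and plan}

Eichmair, Miao and Wang \cite{EMW} extended \eqref{ST} to star-shaped hypersurfaces with positive scalar and mean curvature. Theorem \ref{counter} shows that mean-convexity alone cannot replace such hypotheses, even under a Ricci bound. It also shows that the supremum of $\int H$ over fill-ins of nonnegative scalar curvature, studied by Mantoulidis and Miao \cite{MM}, can exceed the Euclidean value by a definite factor. Under the pointwise assumption $H\ge|\vH|$, the rigidity that \eqref{ST} would predict for $\Ric\ge0$ is true, by a theorem of Hang and Wang \cite{HW}. Thus pointwise comparison survives the loss of convexity, whereas integral comparison does not.

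Gromov \cite{Gromov} conjectured that $\int H$ is bounded in terms of the boundary metric and a lower bound on the scalar curvature. We refer to B\"ar \cite{Bar} and to Frenck, Hanke and Hirsch \cite{FHH} for recent proofs when $H$ is bounded below. For spin fill-ins of a Euclidean hypersurface, convex or not, B\"ar gives an explicit bound which is weaker than \eqref{ST}. By Theorem \ref{counter}, such a bound cannot be improved to \eqref{ST}.

Our use of Reilly's formula \cite{Reilly} is that of \cite{HW,MW}. What is new in Theorem \ref{convex} is that the formula is applied to the swept map instead of $X$. Theorem \ref{sweep} is a vector-valued form of partial balayage \cite{GS}, and its $L^1$ estimate is of Brezis--Strauss type \cite{BS}; we include a proof. The idea of using an obstacle problem in place of a Calder\'on--Zygmund decomposition appears in the work of Ouyang, Spector and Stockdale \cite{OSS} on Riesz transforms. Thin mean-convex neighbourhoods go back at least to Lawson and Michelsohn \cite{LM}.

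Two questions are not settled here. We do not know the best constant in Theorem \ref{convex}, which lies in $[1,2]$. Nor do we know whether \eqref{ST} holds up to some finite factor for all mean-convex fill-ins with $\Ric\ge0$. We only prove that this factor is at least $\pi/2$, and that our construction cannot give more (Remark \ref{optimal}).

In Section \ref{deduce} we derive Theorems \ref{counter} and \ref{convex} from Theorems \ref{thin} and \ref{sweep}. Section \ref{secsweep} contains the proof of Theorem \ref{sweep}, and Section \ref{secthin} that of Theorem \ref{thin}. An auxiliary supersolution is constructed in the appendix.

\section{Proof of the main theorems}\label{deduce}

\subsection{Proof of Theorem \ref{counter}}

The surface is the boundary of a wide slab pierced by many identical holes. We first describe one hole.

Fix $\vartheta\in(0,\pi/2)$ with $\frac\pi2\cos\vartheta>\lambda$, and set $R_1=1/\sin\vartheta$ and $R_2=R_1+1$. Let $F:[1,\infty)\to[0,1]$ be smooth and nonincreasing, equal to $1$ on $[1,R_1]$ and to $0$ on $[R_2,\infty)$. Define $\theta(R)\in[0,\pi/2]$ and $Z(R)$ by
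\[
R\sin\theta=F(R),\qquad Z(R)=\int_1^R\tan\theta .
\]
Let $R$ denote the distance to the vertical axis of $\R^3$, and consider the solid $\{R\ge1,\ |x_3|\le Z(R)\}$. Its boundary is smooth. It is a catenoid for $R\le R_1$, and it consists of two planes $x_3=\pm h$ for $R\ge R_2$. We call \emph{cell} the part of the upper face where $R\le R_2$.

Let $s$ be the arclength along a meridian of the cell, measured from the waist, and put $c=R_s=\cos\theta$. The outward mean curvature and the Gauss curvature are
\[
H_0=-\theta_s-\frac{\sin\theta}{R}=-\frac{F'(R)}{R}\ge0,\qquad K=-\frac{c_s}{R}.
\]
The inequality $H_0\ge0$ gives
\begin{equation}\label{cs}
c_s\ge\frac{1-c^2}{R}\ge0 .
\end{equation}
On the support of $F'$ we have $\theta\le\vartheta$. Hence
\begin{equation}\label{cellcost}
\int_{\rm cell}H_0=2\pi\int_1^{R_2}\frac{-F'(R)}{\cos\theta}\,dR\le\frac{2\pi}{\cos\vartheta}.
\end{equation}

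\begin{lemma}\label{stable}
Every $C^1$ function $v$ on the cell which vanishes on the waist satisfies
\[
\int_{\rm cell}|\nabla v|^2\ge2\int_{\rm cell}K_-v^2 .
\]
\end{lemma}

\begin{proof}
Put $p=1/c-c$ for $s>0$. By \eqref{cs},
\[
-p_s-\frac{p^2}{R}-2c_s=\frac{1-c^2}{c^2}\Big(c_s-\frac{1-c^2}{R}\Big)\ge0 .
\]
Therefore, along each meridian,
\[
Rv_s^2-(pv^2)_s=R\Big(v_s-\frac{pv}{R}\Big)^2+\Big(-p_s-\frac{p^2}{R}\Big)v^2\ge2c_sv^2=2RK_-v^2 .
\]
The term $pv^2$ vanishes at the outer end, where $c=1$. It tends to $0$ at the waist, where $p=1/(s\sqrt{1+s^2})$ and $v=O(s)$. It remains to integrate in $s$ and in the angle.
\end{proof}

In what follows $C$ denotes constants independent of the integer $N$. Place $N$ disjoint closed discs of radius $R_2$ in the interior of a horizontal disc of radius $r_N\le C\sqrt N$. In the slab $\{|x_3|\le h\}$, pierce one hole as above over each small disc. Close the slab outside the large disc by a rim of revolution. As a profile for the rim, take a translate of a fixed smooth convex arc which joins the heights $h$ and $-h$ and is symmetric under $x_3\mapsto-x_3$. The rim has $K\ge0$ and $H_0\ge0$, and its total mean curvature is at most $C\sqrt N$.

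The resulting surface $\Sigma_N$ is closed, connected, embedded and mean-convex. It is the double of $S=\Sigma_N\cap\{x_3\ge0\}$ along a curve $\Gamma$ made of $N$ unit circles and one outer circle. By \eqref{cellcost},
\begin{equation}\label{count}
|\Gamma|\ge2\pi N,\qquad\int_{\Sigma_N}|\vH|\le\frac{4\pi N}{\cos\vartheta}+C\sqrt N .
\end{equation}

Let $v$ be a positive first Dirichlet eigenfunction of $-\Delta-2K_-$ on $S$, and let $S'$ be the complement of the cells in $S$. Since $K_-=0$ on $S'$, Lemma \ref{stable} yields
\[
\int_S\big(|\nabla v|^2-2K_-v^2\big)\ge\int_{S'}|\nabla v|^2 .
\]
The right-hand side is positive, because $v$ vanishes on the outer circle and is positive next to it. So the first eigenvalue is positive and Theorem \ref{thin} applies. With $\eta=1$, it gives a fill-in with $\Ric>0$, $H>0$ and $\int H>2\pi^2N-1$. By \eqref{count} and the choice of $\vartheta$, inequality \eqref{ratio} holds for large $N$.

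For $n\ge3$, take the product of this fill-in with a round sphere $\mathbb S^{n-2}(r)$, and embed its boundary as $\Sigma_N\times\mathbb S^{n-2}(r)\subset\R^3\times\R^{n-1}$. The product has $\Ric\ge0$, its mean curvature $H$ is unchanged, and
\[
|\vH|^2=H_0^2+\frac{(n-2)^2}{r^2}.
\]
So \eqref{ratio} persists when $r$ is large. \qed

\begin{remark}\label{optimal}
Every isometric immersion $X$ of a double satisfies $\int_\Sigma|\vH|\ge2|\Gamma|$. Indeed, $v=X-X\circ\iota$ vanishes on $\Gamma$, where $\partial_sv=2\partial_sX$. Let $e$ be the harmonic map on $S$ with boundary values $\partial_sX$. Then $|e|\le1$, and Green's formula gives
\[
2|\Gamma|=-\int_S\langle e,\Delta v\rangle\le\int_\Sigma|\vH|.
\]
Hence the quantity $\pi|\Gamma|$ of Theorem \ref{thin} never exceeds $\frac\pi2\int_\Sigma|\vH|$.
\end{remark}

\subsection{Proof of Theorem \ref{convex}}

For a map $y=(y^1,\dots,y^m)$ on $\Sigma$, write
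\[
\II[y]=\sum_a\II(\nabla y^a,\nabla y^a).
\]
This function is nonnegative by convexity, and $\II[X]=H$ because $X$ is isometric. If $y$ is smooth and $U$ is its harmonic extension to $\Omega$, Reilly's formula \cite{Reilly} reads
\begin{equation}\label{reilly}
\sum_a\int_\Omega\big(|\nabla^2U^a|^2+\Ric(\nabla U^a,\nabla U^a)\big)=-\int_\Sigma\big(\II[y]+2\langle\partial_\nu U,\Delta y\rangle+H|\partial_\nu U|^2\big).
\end{equation}

Apply Theorem \ref{sweep} on each component of $\Sigma$ on which $H$ is not identically zero. On the other components set $y_j=y=Y_j=0$. Then \eqref{swept} and \eqref{bad} hold on the whole of $\Sigma$. Let $U_j$ be the harmonic extension of $y_j$. The left-hand side of \eqref{reilly} is nonnegative, so
\[
\int_\Sigma\II[y_j]\le\int_\Sigma H\big(2\langle\partial_\nu U_j,Y_j\rangle-|\partial_\nu U_j|^2\big)\le\int_\Sigma H|Y_j|^2\le\int_\Sigma|\vH|.
\]
By $C^1$ convergence, the same bound holds for $y$. Now $dy=dX$ almost everywhere on $\{y=X\}$, and $\II[y]\ge0$ elsewhere. Consequently
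\[
\int_{\{y=X\}}H=\int_{\{y=X\}}\II[y]\le\int_\Sigma\II[y]\le\int_\Sigma|\vH|.
\]
Adding \eqref{bad} completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{scal}]
By the Nirenberg--Pogorelov solution of Weyl's problem, $\Sigma$ is isometric to the boundary of a smooth strictly convex body of $\R^3$. By \cite{ST}, $\int_\Sigma H$ is at most the total mean curvature of this body. Apply Theorem \ref{convex} to the body.
\end{proof}

\section{Proof of Theorem \ref{sweep}}\label{secsweep}

For $\delta\in(0,1]$, consider the functional
\[
E_\delta(w)=\int_\Sigma\Big(\frac12|\nabla w|^2-\langle\nabla w,\nabla X\rangle+H\sqrt{|w|^2+\delta^2}\Big)
\]
on $W^{1,2}(\Sigma,\R^m)$. Since $\Sigma$ is connected and $\int H>0$, the expression $\|\nabla w\|_{L^2}+\int H|w|$ is an equivalent norm on this space. So $E_\delta$ is convex and coercive, and it has a minimizer $w_\delta$. Comparison with $w=0$ shows that $w_\delta$ is bounded in $W^{1,2}$, uniformly in $\delta$. The Euler--Lagrange equation is
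\begin{equation}\label{EL}
\Delta w_\delta=\Delta X+HY_\delta,\qquad Y_\delta=\frac{w_\delta}{\sqrt{|w_\delta|^2+\delta^2}} .
\end{equation}
By elliptic regularity $w_\delta$ is smooth. As $|Y_\delta|\le1$, it is bounded in $W^{2,p}$ for each $p<\infty$, uniformly in $\delta$. The map $y_\delta=X-w_\delta$ satisfies $\Delta y_\delta=-HY_\delta$.

For $a>0$, let $G_a(w)=w/\sqrt{|w|^2+a^2}$. This is the gradient of a convex function, hence
\[
\int_\Sigma\langle\Delta w_\delta,G_a(w_\delta)\rangle\le0 .
\]
Testing \eqref{EL} against $G_a(w_\delta)$ and using $|G_a|\le1$, we get
\[
\int_\Sigma H\langle Y_\delta,G_a(w_\delta)\rangle\le\int_\Sigma|\Delta X|.
\]
The integrand on the left increases to $H|Y_\delta|$ as $a\to0$. This proves \eqref{swept}.

Finally, choose $\delta_j\to0$ such that $w_{\delta_j}$ converges in $C^1$ to some $w$, and set $y=X-w$. At each point where $w\ne0$ we have $|Y_{\delta_j}|\to1$. So \eqref{bad} follows from \eqref{swept} and Fatou's lemma. \qed

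\section{Proof of Theorem \ref{thin}}\label{secthin}

We first realize $\Sigma$ as the boundary of a thin domain in a Riemannian product. We then make the Ricci curvature positive by a conformal change which is trivial on the boundary.

\subsection{The data}\label{data}

Fix a smooth function $w:[0,\infty)\to[0,1]$ such that $w(0)=0$, $w'>0$ and $w''<0$ on $[0,1)$, and $w=1$ on $[1,\infty)$. The plane curve $\{\zeta^2=w(\xi)\}$ will be the cross-section of the fold. Parametrize it by arclength $x\in\R$, starting from the origin, so that $\xi(x)$ is even, $\zeta(x)$ is odd, and
\[
\xi'=\sin b,\qquad\zeta'=\cos b,\qquad b(0)=0 .
\]
There is $x_0>0$ such that $b'>0$ on $[0,x_0)$, while $b=\pi/2$ and $\zeta=1$ on $[x_0,\infty)$. Fix also a smooth function $\psi:[0,\infty)\to[0,1]$ which equals $0$ on $[0,x_0/4]$ and $1$ on $[x_0/2,\infty)$.

A constant $C_0$, which depends only on $w$ and on the functions $J$, will appear in \eqref{rim} below. The following lemma is proved in the appendix.

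\begin{lemma}\label{super}
Let $C_0>0$ be given. There exist positive constants $\Lambda,A,B$ and smooth positive functions $\kappa,\varphi$ on the compact surface $S$ with the following properties.
\begin{enumerate}
\item $\Lambda>C_0$ and $2B>C_0(1+2\Lambda)$.
\item $\kappa>K_-$ and $-\Delta\varphi>2\kappa\varphi$ on $S$.
\item Near $\Gamma$, $\kappa=\Lambda$ and $\varphi=q(s):=1+As-Bs^2$.
\end{enumerate}
\end{lemma}

All these data are fixed before the parameter $\ep>0$, which is then taken small. The terms $O(\cdot)$ and $o(1)$ refer to $\ep\to0$. They are uniform in space and may depend on the data.

\subsection{A thin domain with the right boundary}

We call \emph{rim} the set $\{0\le s\le x_0\ep\}\subset S$, and \emph{face} the rest of $S$. On the rim, set
\[
z(s)=\ep\,\zeta(s/\ep)+\ep\int_0^s\psi(r/\ep)\,q'(r)\,dr .
\]
For $s\ge x_0\ep$ this formula equals $\ep q(s)+c_\ep$, where the constant $c_\ep=O(\ep^2)$ is the same for all components of $\Gamma$. So $z$ extends smoothly to $S$ by
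\[
z=\ep\varphi+c_\ep\quad\text{on the face.}
\]
For small $\ep$ we have $z>0$ and $|\nabla z|<1$ on $S\setminus\Gamma$. Hence
\[
\gamma_\ep=\gamma-dz\otimes dz
\]
is a metric on $S\setminus\Gamma$. On the rim, define $\beta\in[0,\pi/2)$ by $\cos\beta=z_s$, and put $\sigma(s)=\int_0^s\sin\beta$. Then
\[
\gamma_\ep=d\sigma^2+J^2d\tau^2 .
\]

For $s\le x_0\ep/4$ we have $(\sigma,z)=\ep\,(\xi,\zeta)(s/\ep)$, so $z^2=\ep^2w(\sigma/\ep)$ there. By Whitney's theorem \cite{Whitney}, a smooth even function of one variable is a smooth function of the square of that variable. It follows that $s^2$, $z^2$ and $J$ are smooth functions of $\sigma\ge0$. From now on we use $(\sigma,\tau)$ as coordinates of $S$ near $\Gamma$. The metric $\gamma_\ep$ is then smooth up to the boundary. Define
\[
\rho=\tfrac12(z^2-t^2),\qquad\Omega=\{\rho\ge0\}\subset S\times\R,\qquad g=\gamma_\ep+dt^2 .
\]
Since $w'(0)>0$, the boundary of $\Omega$ is smooth. It consists of the two graphs $t=\pm z$, and each of them carries the metric $\gamma_\ep+dz\otimes dz=\gamma$. Near $\Gamma$ the boundary is generated by the curve $\ep\,(\xi,\zeta)(s/\ep)$, with $s$ of either sign as arclength. Therefore $\partial\Omega$ is smoothly isometric to $\Sigma$.

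We need bounds over the rim. As functions of $x=s/\ep\in[0,x_0]$, the pair $(\sigma/\ep,z/\ep)$ converges smoothly to $(\xi,\zeta)$, and it is equal to $(\xi,\zeta)$ on $[0,x_0/4]$. Thus, as functions of $\sigma/\ep$, the quantities $s^2/\ep^2$ and $z^2/\ep^2$ converge smoothly to $x(\xi)^2$ and $w(\xi)$. These limits do not involve $\varphi$ or $\kappa$. Moreover $J$ is a smooth function of $s^2$. So there is a constant $C_0$, depending only on $w$ and the functions $J$, such that for small $\ep$, in the part of $\Omega$ over the rim,
\begin{equation}\label{rim}
\Big|\frac{J_\sigma}{J}\Big|\le C_0\ep,\qquad\Big|\frac{J_{\sigma\sigma}}{J}\Big|\le C_0,\qquad|\nabla\rho|\le C_0\ep .
\end{equation}
This is the constant to which Lemma \ref{super} is applied. Since $w''\le0$, we also have $(z^2)_{\sigma\sigma}\le o(1)$. The $\tau\tau$-component of $\nabla^2\rho$ in an orthonormal frame is $\rho_\sigma J_\sigma/J=O(\ep^2)$. Hence
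\begin{equation}\label{hess}
\nabla^2\rho\le-dt^2+o(1)\,g\quad\text{over the rim.}
\end{equation}

\subsection{The conformal change}

Let $u=\kappa\rho$ and $\tilde g=e^{2u}g$. The function $u$ is smooth because $\kappa$ is constant near $\Gamma$. It vanishes on $\partial\Omega$, so $(\Omega,\tilde g)$ is still a fill-in of $\Sigma$. In dimension three,
\begin{align}
\widetilde\Ric&=\Ric-\nabla^2u+du\otimes du-(\Delta u+|\nabla u|^2)\,g,\label{confric}\\
\tilde H&=H+2\partial_\nu u=H-2\kappa|\nabla\rho| .\label{confH}
\end{align}
Here the right-hand sides are computed with $g$. In particular $\Ric=K_\ep\gamma_\ep$, where $K_\ep$ is the Gauss curvature of $\gamma_\ep$. Note that $|\nabla u|=O(\ep)$ on $\Omega$.

\medskip
\noindent\emph{Over the face.} There $\gamma_\ep=\gamma-\ep^2d\varphi\otimes d\varphi$, so $K_\ep=K+O(\ep^2)$. Since $t=O(\ep)$, we have $\nabla^2u=-\kappa\,dt^2+O(\ep)$. By \eqref{confric},
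\[
\widetilde\Ric=(K+\kappa)\,\gamma+2\kappa\,dt^2+O(\ep).
\]
This is positive definite for small $\ep$, because $\kappa>K_-$. On the two graphs, $H=-\ep\Delta_\gamma\varphi+O(\ep^2)$ and $|\nabla\rho|=\ep\varphi+O(\ep^2)$. By \eqref{confH} and Lemma \ref{super},
\[
\tilde H=\ep\,(-\Delta_\gamma\varphi-2\kappa\varphi)+O(\ep^2)>0 .
\]

\medskip
\noindent\emph{Over the rim.} There $\kappa=\Lambda$, and $K_\ep=-J_{\sigma\sigma}/J\ge-C_0$. From \eqref{hess} and \eqref{confric} we get
\[
\widetilde\Ric\ge(\Lambda-C_0-o(1))\,g>0 .
\]
The principal curvatures of $\partial\Omega$ for $g$ are $\beta_s$ and $-(J_\sigma/J)\cos\beta$. So \eqref{rim} and \eqref{confH} give
\begin{equation}\label{Hrim}
\tilde H\ge\beta_s-C_0(1+2\Lambda)\,\ep .
\end{equation}
For $s\le x_0\ep/2$ we have $\ep\beta_s=b'(s/\ep)+o(1)$, and $b'$ has a positive minimum on $[0,x_0/2]$. For $x_0\ep/2\le s\le x_0\ep$ we have $\psi=1$, so that
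\[
\beta_s\sin\beta=-z_{ss}=-\frac1\ep\,\zeta''(s/\ep)+2B\ep\ge2B\ep .
\]
In both cases $\beta_s\ge2B\ep$ for small $\ep$. By Lemma \ref{super}(1), $\tilde H>0$.

\medskip
It remains to estimate the total mean curvature. The face contributes a positive amount. Across the rim, $\beta$ increases from $0$ to $\pi/2-o(1)$. Summing over the components of $\Gamma$ and over the two graphs, we obtain from \eqref{Hrim}
\[
\int_\Sigma\tilde H\ge2\sum\int_0^{x_0\ep}\big(\beta_s-O(\ep)\big)\,2\pi J(s)\,ds=\pi|\Gamma|+o(1).
\]
This proves Theorem \ref{thin}. \qed

\section*{Appendix}

We prove Lemma \ref{super}. All operators are those of $(S,\gamma)$.

The first Dirichlet eigenvalue depends continuously on the potential for the uniform norm. So we can choose a smooth function $\kappa_0>K_-$ such that $-\Delta-2\kappa_0$ still has positive first Dirichlet eigenvalue. Let $\varphi_0$ solve
\[
-\Delta\varphi_0-2\kappa_0\varphi_0=1\ \text{ in }S,\qquad\varphi_0=2\ \text{ on }\Gamma .
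\]
The maximum principle, applied to $\varphi_0-2$, gives $\varphi_0\ge2$.

Since $J$ is even, there is $C_1$ such that $|J'/J|\le C_1s$ near $\Gamma$. Choose $\Lambda>\max(C_0,\max\kappa_0)$, and then $B$ such that
\[
2B>C_0(1+2\Lambda),\qquad2B>3C_1+8\Lambda .
\]
Let $A$ be large, and consider $q=1+As-Bs^2$ on the collar $\{s\le3/A\}$. There we have $0<q'\le A$ and $1\le q\le4$. Hence
\[
-\Delta q=2B-\frac{J'}{J}\,q'\ge2B-3C_1>2\Lambda q .
\]
Moreover $q\le\varphi_0-\frac12$ for $s\le1/(2A)$. If $A$ is large enough, we also have $q>\varphi_0+\frac12$ near $s=3/A$.

Let $\mu$ be a smooth even convex function with $\mu(r)=|r|$ for $|r|\ge\frac12$, and put
\[
M(a,b)=\tfrac12\big(a+b-\mu(a-b)\big).
\]
The function $M$ is concave. Its partial derivatives $M_1,M_2$ are nonnegative and have sum $1$. It satisfies $\min(a,b)-\frac14\le M\le\min(a,b)$, and it equals $\min(a,b)$ when $|a-b|\ge\frac12$. Define $\varphi=M(q,\varphi_0)$ on the collar and $\varphi=\varphi_0$ elsewhere. This function is smooth and positive, and it equals $q$ for $s\le1/(2A)$. On the collar,
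\[
-\Delta\varphi\ge-M_1\Delta q-M_2\Delta\varphi_0>2\kappa_0\,(M_1q+M_2\varphi_0)\ge2\kappa_0\varphi .
\]
So $-\Delta\varphi>2\kappa_0\varphi$ on $S$, and $-\Delta\varphi>2\Lambda\varphi$ for $s\le1/(2A)$. It suffices to take a smooth function $\kappa$ with $\kappa_0\le\kappa\le\Lambda$ which equals $\Lambda$ near $\Gamma$ and $\kappa_0$ outside $\{s\le1/(2A)\}$. \qed

\begin{thebibliography}{99}

\bibitem{Bar} C.~B\"ar, \emph{Upper bound for the total mean curvature of spin fill-ins}, arXiv:2601.06713.

\bibitem{BS} H.~Brezis and W.~A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan \textbf{25} (1973), 565--590.

\bibitem{EMW} M.~Eichmair, P.~Miao, and X.~Wang, \emph{Extension of a theorem of Shi and Tam}, Calc. Var. Partial Differential Equations \textbf{43} (2012), 45--56.

\bibitem{FHH} G.~Frenck, B.~Hanke, and S.~Hirsch, \emph{Surgery and total mean curvature}, arXiv:2601.10617.

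\bibitem{Gromov} M.~Gromov, \emph{Four lectures on scalar curvature}, Perspectives in scalar curvature, Vol.~1, World Scientific, 2023.

\bibitem{GS} B.~Gustafsson and M.~Sakai, \emph{Properties of some balayage operators, with applications to quadrature domains and moving boundary problems}, Nonlinear Anal. \textbf{22} (1994), 1221--1245.

\bibitem{HW} F.~Hang and X.~Wang, \emph{Vanishing sectional curvature on the boundary and a conjecture of Schroeder and Strake}, Pacific J. Math. \textbf{232} (2007), 283--287.

\bibitem{LM} H.~B. Lawson and M.-L. Michelsohn, \emph{Embedding and surrounding with positive mean curvature}, Invent. Math. \textbf{77} (1984), 399--419.

\bibitem{MM} C.~Mantoulidis and P.~Miao, \emph{Total mean curvature, scalar curvature, and a variational analog of Brown--York mass}, Comm. Math. Phys. \textbf{352} (2017), 703--718.

\bibitem{MW} P.~Miao and X.~Wang, \emph{Boundary effect of Ricci curvature}, J. Differential Geom. \textbf{103} (2016), 59--82.

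\bibitem{OSS} Y.~Ouyang, D.~Spector, and C.~B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform}, preprint, 2026.

\bibitem{Reilly} R.~C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

\bibitem{ST} Y.~Shi and L.-F. Tam, \emph{Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. \textbf{62} (2002), 79--125.

\bibitem{Whitney} H.~Whitney, \emph{Differentiable even functions}, Duke Math. J. \textbf{10} (1943), 159--160.

\end{thebibliography}

\end{document}
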